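# Tuning Parameter Selection for Sign Recovery on Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lasso path often contains the true model, but the analyst still has to find it. We give a rule that does so for an arbitrary design matrix and an unknown noise level. At each penalty the rule measures how far the response must move to change the selected signs, and it returns the last model for which this distance is significant. Under spherically symmetric errors, it recovers the true signs, outside an event of probability $\delta$, whenever some penalty recovers them stably under perturbations of the response of an explicit size. No eigenvalue, incoherence or minimum-signal condition is imposed. In ordinary problems the required size is $O(\sqrt{\log\log np})$ noise standard deviations, so first-order recovery thresholds for the ideally tuned Lasso are attained from the data alone. A second rule gives a bound free of all condition numbers. A lower bound shows that the leading constant in both results is optimal in the worst case, among all estimators.

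## 1. Introduction

Penalized regression returns a path of models, and the tuning parameter decides which one is reported. When the goal is to identify the important predictors, a good path is of little use unless the right point on it can be recognized.

We work with the linear model and the Lasso,

$$y=X\beta^*+\epsilon,\qquad \hat\beta_\lambda(y)\in\arg\min_b\ \frac1{2n}\|y-Xb\|^2+\lambda\|b\|_1 .$$

Here $X\ne0$ is any $n\times p$ matrix with columns $x_j$, $n\ge8$, and $\|\cdot\|$ is the Euclidean norm. The vector $\beta^*$ has support $\mathcal M^*$, size $p^*\le n/2$ and sign vector $s^*$, and $\mu=X\beta^*$. The error is spherically symmetric and almost surely nonzero, for example $N(0,\sigma^2I)$. Its realized level $\bar\sigma=\|\epsilon\|/\sqrt n$ is unknown.

We say that $\lambda$ *recovers the signs* if $\hat\beta_\lambda(y)$ is unique and has sign vector $s^*$. Holter and Stallrich (2022) stress that the existence of a good $\lambda$ does not mean that it can be identified. They propose cross-validation based on squared correlation, find in simulations that it improves support recovery, and leave the theory of the selected penalty open. We study the question behind their work: can a single data-driven rule succeed whenever an oracle, who knows $\beta^*$ and inspects the whole path, succeeds?

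The answer is yes, up to a small and unavoidable margin. Call $\lambda$ *$a$-stable* if it recovers the signs from $y+e$ for every $\|e\|<a$. We construct $\hat\lambda$ such that, for every $X$ and $\beta^*$,

$$P\{\operatorname{sign}\hat\beta_{\hat\lambda}\ne s^*\}\ \le\ \delta+P\{\text{no }\lambda\text{ is }\rho\bar\sigma\text{-stable}\}.$$

For fixed $\delta$ and large $n$, the radius $\rho$ is about $\sqrt{2\log(1+\ell)}+O(\sqrt{\log\log np})$, where $\ell\le|\log(\sqrt n\lambda/\bar\sigma)|$. Both the dimension and the size of the oracle's penalty therefore enter only through iterated logarithms. The constant $\sqrt2$ cannot be lowered.

Section 2 reviews earlier work. Section 3 presents the rule and its guarantees. Section 4 determines the worst-case price of tuning, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

## 2. Background

### 2.1. Sign Recovery at a Prescribed Penalty

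Zhao and Yu (2006), Wainwright (2009) and Lahiri (2021) characterize when the Lasso selects the true model. Their penalties depend on unknown quantities. These include the noise level and the slack in the irrepresentable condition, which itself depends on $s^*$. Tuning for prediction does not in general find such a penalty (Leng, Lin and Wahba, 2006).

### 2.2. Data-Driven Choices of the Penalty

Extended information criteria are consistent under conditions that separate the true model from its competitors (Chen and Chen, 2008; Fan and Tang, 2013). Zhang, Liu and Yang (2026) obtain such results for strongly correlated designs. For all-subset selection these criteria charge order $\log p$ per variable.

Another approach calibrates $\lambda$ to the noise (Belloni, Chernozhukov and Wang, 2011; Lederer and Vogt, 2021; Sardy, van Cutsem and van de Geer, 2026). Chrétien and Darses (2014) prove sign recovery with unknown variance for incoherent designs. Noise calibration does not adapt to the irrepresentable slack.

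The closest oracle comparison is due to Chichignoud, Lederer and Wainwright (2016). They assume a bound $\|\hat\beta_\lambda-\beta^*\|_\infty\le C\lambda$, with a known upper bound on $C$. They match the resulting oracle error bound within a factor of three and then threshold to select variables. To our knowledge, no earlier rule competes with the oracle's sign recovery on every design.

### 2.3. Selective Inference and Stability

Lee, Sun, Sun and Taylor (2016) describe the responses that produce a given signed model as a polyhedron and condition on it. Fithian et al. (2015) use conditional tests to stop along a path. We borrow both the polyhedra and the conditioning.

The distance to a change of support has been used for private feature selection (Thakurta and Smith, 2013; Gu and Cai, 2026) and as a numerical condition number (Bastounis, Cucker and Hansen, 2023). Here a version of it becomes a test statistic with a universal null bound. Choosing an extreme accepted parameter follows Lepski (1990), and spreading the error probability over a geometric grid follows Darling and Robbins (1967).

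## 3. Methodology

### 3.1. Why Stability Over Goodness of Fit?

A *pattern* is a vector $t\in\{-1,0,1\}^p$, with support $T$ and size $k=|T|$. Let $P_T$ project onto the span of $X_T$, and let $r_T=(I-P_T)y$. When $X_T$ has full column rank, put

$$b(y,\lambda)=(X_T^\top X_T)^{-1}(X_T^\top y-n\lambda t_T),\qquad v_t=X_T(X_T^\top X_T)^{-1}t_T .$$

Call $t$ *admissible* if $X_T$ has full column rank and $|x_j^\top v_t|<1$ for each $j\notin T$ with $x_j\in\operatorname{span}(X_T)$. The remaining optimality conditions of the Lasso have standardized *slacks*

$$\frac{t_jb_j(y,\lambda)}{\{(X_T^\top X_T)^{-1}\}_{jj}^{1/2}}\quad(j\in T),\qquad\quad
\frac{n\lambda\pm x_j^\top\{y-X_Tb(y,\lambda)\}}{\|(I-P_T)x_j\|}\quad(x_j\notin\operatorname{span}X_T).$$

We call these the *active* and *inactive* slacks. There are at most $2p$ of them, and each has the form

$$g_i(y,\lambda)=u_i^\top y+\sqrt n\,\lambda\theta_i,\qquad\|u_i\|=1 .$$

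The *cell* $R_t(\lambda)=\{y:\min_ig_i(y,\lambda)>0\}$ is an open convex set on which the Lasso solution is unique and has signs $t$. For $y\in R_t(\lambda)$, define the *margin* and its studentized form by

$$D_\lambda=\min_ig_i(y,\lambda)=\operatorname{dist}\{y,R_t(\lambda)^c\},\qquad W_\lambda=D_\lambda/\|r_T\| .$$

A wrong model can fit very well, because it is the best of many. It is rarely stable, however, since a large number of competitors also makes it easy to displace. To quantify this, let

$$Q(w,k)=(n-k-2)\log\Big\{1+\frac{w^2}{2(1+w)}\Big\}.$$

**Lemma 1.** *Let $y=\mu+\epsilon$ for any $\mu\in\mathbb R^n$. Let $R$ be an open subset of a half-space $\{z:a^\top(z-\mu)>0\}$, and let $V$ be a subspace of dimension $k\le n-3$. For every $w>0$,*

$$P\{y\in R,\ \operatorname{dist}(y,R^c)\ge w\|(I-P_V)y\|\}\le e^{-Q(w,k)}\,P(y\in R).$$

Every cell that does not contain $\mu$ lies in such a half-space. Cells at a common $\lambda$ are disjoint, so their probabilities sum to at most one. Hence, for each fixed $\lambda$ and $h>0$,

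$$P\{y\text{ lies in a cell of size }k\le n/2\text{ that excludes }\mu,\ \ Q(W_\lambda,k)\ge h\}\le e^{-h}.\tag{1}$$

This bound pays nothing for the number of models. Only the search over $\lambda$ remains to be paid for.

### 3.2. The Margin Rule

Fix $\delta\in(0,1/2]$ and set

$$L=2\log(4np/\delta),\qquad \mathcal G=\{e^{i/L}:i\in\mathbb Z\},\qquad H(x)=\log\frac{4Lx\log^2x}{\delta}.$$

**Algorithm 1 (the margin rule).**

1. Compute the Lasso path.
2. Consider each $\lambda\in\mathcal G$ at which $y$ lies in a cell of size $k\le n/2$. Put $\hat\sigma_\lambda=\|r_T\|/\sqrt n$, and accept $\lambda$ and its pattern if
$$Q(W_\lambda,k)\ge H\big(2L+|\log(\sqrt n\lambda/\hat\sigma_\lambda)|\big).$$
3. Take the accepted pattern that occurs last as $\lambda$ decreases. Return any $\hat\lambda$ at which it is accepted.

There are finitely many patterns, and each occupies an interval of the path. The empty pattern is accepted for all large $\lambda$, because $Q$ then grows like $\log\lambda$ while the threshold grows like $\log\log\lambda$. The rule is therefore well defined. It needs one path and no resampling.

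The first guarantee does not require the linear model to be correct.

**Theorem 1.** *Let $y=\mu+\epsilon$ for any $\mu\in\mathbb R^n$. With probability at least $1-\delta/2$, the vectors $y$ and $\mu$ lie in the same cell at every accepted $\lambda$. In particular, $\operatorname{sign}\hat\beta_{\hat\lambda}(y)=\operatorname{sign}\hat\beta_{\hat\lambda}(\mu)$.*

### 3.3. Comparison with the Oracle

If $s^*$ is not admissible, no $\lambda$ ever recovers the signs, so assume that it is. From the slopes $\theta_i$ of its slacks, define a condition number that depends only on $X$ and $s^*$:

$$\kappa=\max\Big\{1,\ \max_{\theta_i<0}|\theta_i|,\ \max_{\theta_i>0}1/\theta_i\Big\}.$$

Let $d=n-p^*-2$. Put $\phi(h)=\sqrt{2hn/d}+5h\sqrt n/d$ for $h\le d$, and $\phi(h)=\infty$ otherwise. Finally, let

$$\rho(\ell)=(1+2/L)\big\{\phi\big(H(4L+\ell)\big)+2\big\},\qquad
\ell_\lambda=\min\big\{|\log(\sqrt n\lambda/\bar\sigma)|,\ L+\log\kappa\big\}.$$

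**Theorem 2.** *For every $X$ and every $\beta^*$ with $p^*\le n/2$, Algorithm 1 satisfies*

$$P\{\operatorname{sign}\hat\beta_{\hat\lambda}\ne s^*\}\le\delta+P\{\text{no }\lambda>0\text{ is }\rho(\ell_\lambda)\bar\sigma\text{-stable}\}.$$

Write $h=H(4L+\ell)$. Whenever $h\le d$, we have $\rho(\ell)\le19\sqrt h=O\big(\sqrt{\log\{(L+\ell)/\delta\}}\big)$. If $p^*+h=o(n)$, then

$$\rho(\ell)\le(1+o(1))\sqrt{2\log(1+\ell)}+O\big(\sqrt{\log(L/\delta)}\big).\tag{2}$$

Stability can be exchanged for a change in the noise level. This gives a comparison with the ordinary oracle. In both corollaries, the value of $\rho$ is assumed finite.

**Corollary 1.** *Suppose the errors are Gaussian. Let $0<\eta<1/2$ and $z_\eta=\Phi^{-1}(1-\eta)$. Assume one of the following.*

*(a) A fixed $\lambda$ recovers the signs with probability at least $1-\eta$ at noise level $\sigma'=\sigma(1+2\rho/z_\eta)$, where $\rho=\rho(1+|\log(\sqrt n\lambda/\sigma)|)$.*

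*(b) Some $\lambda$, allowed to depend on $y$ and $\beta^*$, recovers the signs with probability at least $1-\eta$ at noise level $\sigma'=\sigma(1+8\rho/z_\eta)$, where $\rho=\rho(L+\log\kappa)$.*

*Then, at noise level $\sigma$, Algorithm 1 recovers the signs with probability at least $1-\eta-\delta-2e^{-n/4}$.*

For example, let $\eta\le p^{-c}$ and $\delta=1/\log p$, and suppose that $\log n$ and the argument of $\rho$ are $p^{o(1)}$. Then $\sigma'/\sigma\to1$. Every sign consistency theorem in this range transfers to a data-driven penalty with the same leading constant. The next result is an explicit instance.

**Corollary 2.** *Let $1\le p^*<p$ and $\|x_j\|^2=n$ for all $j$. Suppose $C=X_{\mathcal M^*}^\top X_{\mathcal M^*}/n$ is invertible and $\gamma=1-\max_{j\notin\mathcal M^*}|x_j^\top v_{s^*}|>0$. Put $\rho=\rho(L+\log(1/\gamma))$, $\tau_0^2=2\log\{2(p-p^*)/\delta\}$ and $\tau_1^2=2\log(p^*/\delta)$. Conditionally on $\bar\sigma$, Algorithm 1 recovers the signs with probability at least $1-3\delta$ if*

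$$\frac{\sqrt n|\beta_j^*|}{\bar\sigma}\ge\frac{\tau_0+\rho}{\gamma}\,|(C^{-1}s^*_{\mathcal M^*})_j|+(\tau_1+\rho)\sqrt{(C^{-1})_{jj}}\qquad\text{for all }j\in\mathcal M^*.$$

The rule knows none of $\bar\sigma$, $\gamma$, $C$ and $p^*$. For orthogonal designs, the leading part of this condition is $\sqrt{2\log(p-p^*)}+\sqrt{2\log p^*}$. This is the exact recovery threshold of Butucea et al. (2018).

Criteria of the form $n\log\|r_T\|^2+\mathrm{pen}_{n,p}(|T|)$ have no guarantee like Theorem 2. To see this, take $n=2p$ and normalized columns. For an orthogonal design with $\beta^*=0$, the first variable on the path lowers $n\log\|r_T\|^2$ by $(2+o_P(1))\log p$. A consistent criterion must charge at least this much. Now let $x_2=\dots=x_p$ be orthogonal to $x_1$, and let $\beta^*=(a\sigma/\sqrt n,0,\dots,0)^\top$. The same criterion prefers the empty model to the truth even at $a=\sqrt{\log p}$. Yet $\lambda=a\sigma/(2\sqrt n)$ has margin $(a/2-O_P(1))\sigma$. With $\delta=1/\log p$, Algorithm 1 is consistent already when $a$ is a large multiple of $\sqrt{\log\log p}$.

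**Remark (arbitrary errors).** Suppose $X$ has independent $N(0,\Sigma)$ rows, $\mu=X\beta^*$, and $\epsilon\neq0$ is independent of $X$. The events in our theorems are unchanged when $X$ and $\epsilon$ are rotated together. An independent uniform rotation preserves the law of $X$ and makes the error spherical and independent of the design. Theorems 1 and 2, and Theorem 3 below, then hold for any error distribution, including dependent and heavy-tailed errors.

## 4. The Price of Tuning

The radius in Theorem 2 grows like $\sqrt{2\log\log\kappa}$, which is unbounded over designs. This dependence can be removed if least squares on the true support also has the right signs.

The reason is that few well separated models on a path can agree in sign with their own least squares fits. The following inequality forces the residual sum of squares to fall from one such model to the next.

**Lemma 2.** *Let $\lambda\ge3\lambda'>0$, and let $t,t'$ be admissible. Suppose $f\in\operatorname{span}(X_T)\cap R_t(\lambda)$ has $g_i(f,0)\ge0$ for all active slacks of $t$. Suppose also that $y$ and $f'=P_{T'}y$ lie in $R_{t'}(\lambda')$. Then*

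$$\|y-f\|^2\ge\|y-f'\|^2+\tfrac14\|f-f'\|^2 .$$

Let $c_t(y,\lambda)$ be the minimum of all slacks $g_i(y,\lambda)$, all slacks $g_i(P_Ty,\lambda)$, and the active slacks $g_i(y,0)$. The last group consists of the signed, standardized least squares coefficients.

**Algorithm 2.** Follow Algorithm 1, but accept $\lambda$ if

$$W^\circ=\frac{c_t(y,\lambda)/\|r_T\|-n^{-1/2}}{1+n^{-1/2}}>0\quad\text{and}\quad Q(W^\circ,k)\ge H_k^\circ:=\log\frac{600L^2(k+2)\log^2(k+2)}{\delta}.$$

**Theorem 3.** *Let*

$$\rho^\circ=(1+2/L)\big\{(1+n^{-1/2})\phi(H^\circ_{p^*})+1+\sqrt{2\log(8/\delta)}\big\}.$$

*Let $\mathcal O$ be the event that some $\lambda$ is $\rho^\circ\bar\sigma$-stable and that $g_i(y,0)\ge\rho^\circ\bar\sigma$ for all active slacks of $s^*$. For every $X$ and every $\beta^*$ with $p^*\le n/2$, Algorithm 2 satisfies*

$$P\{\operatorname{sign}\hat\beta_{\hat\lambda}\ne s^*\}\le\delta+P(\mathcal O^c).$$

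This radius does not depend on the entries of $X$. When $p^*+H^\circ_{p^*}=o(n)$,

$$\rho^\circ\le(1+o(1))\sqrt{2\log(p^*+2)}+O\big(\sqrt{\log(L/\delta)}\big).\tag{3}$$

The last result shows that the leading terms of (2) and (3) are necessary.

**Theorem 4.** *Fix $\xi\in(0,1/2)$. For all $m\ge3$ and $n\ge m+1$ there is an $n\times(m+1)$ design with $\|x_j\|^2=n$, together with vectors $\beta^{(1)},\dots,\beta^{(m)}$ and penalties satisfying $|\log(\sqrt n\lambda_k)|\le3m\log m$, for which the following hold under $N(0,I)$ errors as $m\to\infty$. Put $\rho_m=(1-\xi)\sqrt{2\log m}$.*

*(i) Under $\beta^{(k)}$, with probability tending to one uniformly in $k$, the penalty $\lambda_k$ is $\rho_m$-stable and all active slacks satisfy $g_i(y,0)\ge\rho_m$.*

*(ii) For every estimator of the support, the probability of being correct, averaged over $k$, tends to zero.*

Thus the oracle-tuned Lasso can be sign consistent on a family where no estimator is consistent, even with known variance.

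To see that the constants are sharp, take $n=m^2$ and $\delta=1/\log m$. Then $\bar\sigma\to1$ in probability, and both $\rho(\ell_{\lambda_k})$ and $\rho^\circ$ are at most $(1+o_P(1))\sqrt{2\log m}$. By Theorem 4, no procedure satisfies the inequality of Theorem 2 or Theorem 3 on all designs with the radius multiplied by $1-2\xi$.

## 5. Discussion

The margin rule finds the true model whenever the Lasso path contains it with a little room to spare. The room required is of iterated logarithmic size, and its worst-case leading constant is exact. Theorem 1 also gives the output a meaning when recovery is impossible: the reported signs are those of the noiseless Lasso at the same penalty.

Several limitations remain. Theorem 4 does not show that the secondary term $\sqrt{\log L}$ is needed. Theorem 3, unlike Theorem 2, uses a condition on the least squares signs. For fixed designs we require spherical errors. We have not optimized the finite-sample constants or studied the rules numerically. On a prespecified grid of $N$ penalties, (1) already gives the conclusion of Theorem 1 with the simpler threshold $\log(2N/\delta)$.

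Lemma 1 applies to any procedure whose selection regions are disjoint convex sets, so other polyhedral penalties are natural next cases. The Group Lasso and nonconvex penalties lack this geometry and would need another argument.

## Supplementary Materials

### A. Proofs

#### Preliminaries

For Theorems 1–3 we condition on $\|\epsilon\|$. Then $\bar\sigma$ is fixed and $\epsilon$ is uniform on a sphere. Note that $L\ge8$ and $e^L\ge64n^2$.

We use two standard bounds (Ball, 1997, Lemma 2.2; Dasgupta and Gupta, 2003, Lemma 2.2). For a unit vector $u$ and $x\ge0$, and for a subspace $E$ of dimension $m<n$ and $0<\zeta^2<m/n$,

$$P(u^\top\epsilon\ge x\bar\sigma)\le e^{-x^2/2},\qquad P(\|P_E\epsilon\|\le\zeta\|\epsilon\|)\le(e\zeta^2n/m)^{m/2}.\tag{4}$$

We also need four elementary facts.

**(F1) Cells and stability.** On $R_t(\lambda)$ the Karush–Kuhn–Tucker conditions hold with strict dual feasibility, and $X_T$ has full rank. So the solution is unique and has signs $t$ (Wainwright, 2009).

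Conversely, suppose the solution is unique with signs $t$. Then $X_T$ has full rank, since the penalty is locally linear along any null vector of $X_T$. Suppose $j\notin T$, $x_j=X_Tc$ and $a=x_j^\top v_t=c^\top t_T=\pm1$. Adding a small $\tau a$ to coordinate $j$ and subtracting $\tau ac$ from the coordinates in $T$ then preserves the fit and the penalty, contradicting uniqueness. So $t$ is admissible, and the optimality conditions make all slacks nonnegative.

Since the $u_i$ are unit vectors, it follows that for $a>0$, a penalty is $a$-stable exactly when every slack of $s^*$ is at least $a$.

**(F2) Lowering the penalty.** Let $f\in\operatorname{span}(X_T)\cap R_t(\lambda)$ have nonnegative active slacks at penalty zero. Its inactive slacks vanish there. By linearity, $f\in R_t(\lambda')$ for all $0<\lambda'\le\lambda$. For $t=s^*$, the vector $\mu$ always satisfies $g_i(\mu,0)\ge0$ for all $i$.

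**(F3) Inverting $Q$.** If $h\le d$ and $w\ge\phi(h)/\sqrt n$, then $Q(w,p^*)\ge h$.

To check this, put $x=h/d\le1$ and $q=e^x-1\le x+x^2$. The function $Q(\cdot,p^*)$ is increasing and equals $h$ at

$$q+\sqrt{q^2+2q}\le2q+\sqrt{2q}\le\sqrt{2x}+5x=\phi(h)/\sqrt n .$$

Also, any finite $\rho(\ell)$ is at most $9\sqrt n$, so $\rho(\ell)+\sqrt L\le e^L$.

**(F4) Rounding to the grid.** Let $\mathcal E_0$ be the event that all slacks of $s^*$ satisfy $g_i(y,0)\ge-\sqrt L\,\bar\sigma$. By (4) and (F2), $P(\mathcal E_0^c)\le2pe^{-L/2}\le\delta/16$.

The largest grid point $\lambda'\le\lambda$ equals $(1-\tau)\lambda$ for some $0\le\tau\le1/L$. On $\mathcal E_0$, whenever $g_i(y,\lambda)\ge0$,

$$g_i(y,\lambda')=(1-\tau)g_i(y,\lambda)+\tau g_i(y,0)\ge(1-1/L)g_i(y,\lambda)-\bar\sigma.\tag{5}$$

#### Proof of Lemma 1

Take $\|a\|=1$. Choose a subspace $E$ of dimension $m=n-k-2$ that is orthogonal to $V$, $\mu$ and $a$. Then $\|(I-P_V)y\|\ge\|P_Ey\|=\|P_E\epsilon\|$. Almost surely we can write

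$$\epsilon=\epsilon_0+r(a\sin\vartheta+\omega\cos\vartheta),$$

where $\epsilon_0$ is orthogonal to $E$ and $a$, $r>0$, $\omega$ is a unit vector in $E$, and $|\vartheta|<\pi/2$. Condition on $(\epsilon_0,r,\omega)$. By spherical symmetry, $\vartheta$ has density proportional to $\cos^{m-1}\vartheta$.

Substitute $\sin\vartheta=\tanh v$. Then $v$ has density $\pi(v)\propto\operatorname{sech}^mv$. The response traces a curve $y(v)$ with

$$\|y'(v)\|=r\operatorname{sech}v=\|P_Ey(v)\|,\qquad a^\top\{y(v)-\mu\}=r\tanh v .$$

Let $h=\log(1+w)$. Since $\operatorname{sech}(v-\tau)<e^\tau\operatorname{sech}v$ for $\tau>0$,

$$\|y(v)-y(v-h)\|\le\int_0^hr\operatorname{sech}(v-\tau)\,d\tau<wr\operatorname{sech}v\le w\|(I-P_V)y(v)\| .$$

Suppose $y(v)$ belongs to the event in the lemma. Then $y(v-h)\in R$, and hence $v-h>0$. It follows that $\cosh v\ge\cosh(v-h)\cosh h$, so

$$\pi(v)\le(\cosh h)^{-m}\,\pi(v-h)\,\mathbf 1\{y(v-h)\in R\}.$$

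Integrate over $v$ and remove the conditioning. Since $\cosh h=1+w^2/\{2(1+w)\}$, the factor $(\cosh h)^{-m}$ equals $e^{-Q(w,k)}$. ∎

#### Proof of Theorem 1

We first compare $\hat\sigma_\lambda$ with $\bar\sigma$. Let $\mathcal E_1$ be the event that $\|r_T\|\ge e^{-L}\|\epsilon\|$ for all $|T|\le n/2$.

For each such $T$, choose $E$ orthogonal to $X_T$ and $\mu$, of dimension $m=\lceil n/2\rceil-1\ge n/3$. Then $\|r_T\|\ge\|P_E\epsilon\|$. There are at most $(p+1)^{n/2}\le(p+1)^{3m/2}$ sets $T$, so (4) gives

$$P(\mathcal E_1^c)\le\{3e^{-L}(p+1)^{3/2}\}^m\le\delta/4 .$$

Suppose $\mathcal E_1$ holds and $\lambda$ is accepted with a cell that excludes $\mu$. Then $D_\lambda\le\|y-\mu\|=\|\epsilon\|$. Acceptance gives $1\le Q(W_\lambda,k)\le nW_\lambda^2/2$. Hence

$$\|r_T\|=D_\lambda/W_\lambda\le\sqrt n\|\epsilon\|\le e^L\|\epsilon\| .$$

Therefore $|\log(\hat\sigma_\lambda/\bar\sigma)|\le L$. Since $H$ is increasing,

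$$Q(W_\lambda,k)\ge H\big(L+|\log(\sqrt n\lambda/\bar\sigma)|\big).$$

This threshold is deterministic, so (1) applies at each grid point. The grid has spacing $1/L$ on the logarithmic scale. The sum of the resulting bounds is thus at most

$$2e^{-H(L)}+2L\int_L^\infty e^{-H(x)}dx=\frac{\delta}{2L^2\log^2L}+\frac{\delta}{2\log L}\le\frac\delta4 .$$

With probability at least $1-\delta/2$, both $\mathcal E_1$ and the conclusion of the theorem hold. ∎

#### Proof of Theorem 2

Work on the event where $\mathcal E_0$, $\mathcal E_1$ and the conclusion of Theorem 1 all hold. It has probability at least $1-\delta$. Suppose $\lambda$ is $\rho\bar\sigma$-stable, where $\rho=\rho(\ell)<\infty$ and $\ell=\ell_\lambda$. We show that the rule returns $s^*$.

*Step 1: a penalty of moderate size.* We find $\lambda_1$ with $|\log(\sqrt n\lambda_1/\bar\sigma)|\le\ell$ at which all slacks of $s^*$ are at least $(\rho-1)\bar\sigma$. If $\ell=|\log(\sqrt n\lambda/\bar\sigma)|$, take $\lambda_1=\lambda$. Otherwise $\ell=L+\log\kappa$, and there are two cases.

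- If $\sqrt n\lambda/\bar\sigma>\kappa e^L$, lower this ratio to $\kappa e^L$. Slacks with $\theta_i\le0$ do not decrease. Those with $\theta_i>0$ are at least $(e^L-\sqrt L)\bar\sigma\ge\rho\bar\sigma$, by $\mathcal E_0$ and (F3).
- If $\sqrt n\lambda/\bar\sigma<e^{-L}/\kappa$, raise this ratio to $e^{-L}/\kappa$. No slack decreases by more than $\bar\sigma$.

*Step 2: the true pattern is accepted.* Round $\lambda_1$ down to $\lambda'\in\mathcal G$. By (5) and $(1-1/L)(1+2/L)\ge1$, all slacks at $\lambda'$ are at least

$$\{(1-1/L)\rho-2\}\bar\sigma\ge\phi\big(H(4L+\ell)\big)\bar\sigma .$$

Also $\|r_{\mathcal M^*}\|\le\|\epsilon\|=\sqrt n\bar\sigma$, so (F3) gives $Q(W_{\lambda'},p^*)\ge H(4L+\ell)$.

On $\mathcal E_1$ we have $e^{-L}\le\hat\sigma_{\lambda'}/\bar\sigma\le1$. Hence

$$2L+|\log(\sqrt n\lambda'/\hat\sigma_{\lambda'})|\le3L+\ell+1/L\le4L+\ell ,$$

and $s^*$ is accepted at $\lambda'$.

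*Step 3: no later pattern is accepted.* By Theorem 1, $\mu\in R_{s^*}(\lambda')$. By (F2), $\mu\in R_{s^*}(\lambda'')$ for all $0<\lambda''\le\lambda'$. By Theorem 1 again, any pattern accepted at such a $\lambda''$ has a cell containing $\mu$, and so equals $s^*$. ∎

#### Proof of Corollary 1

Write $y=\mu+\sigma Z$ and $y'=\mu+\sigma'Z$ with $Z\sim N(0,I)$. By (F1), $s^*$ is admissible. Chernoff's bound gives $\bar\sigma\in[\sigma/2,2\sigma]$ outside an event of probability $2e^{-n/4}$. With $q=\sigma/\sigma'$, linearity gives

$$g_i\big(y,\,q\lambda+(1-q)\lambda_1\big)=q\,g_i(y',\lambda)+(1-q)\,g_i(\mu,\lambda_1).\tag{6}$$

Put $c=\sigma'z_\eta$.

(a) Each $g_i(y',\lambda)$ is normal with standard deviation $\sigma'$, and it is nonnegative with probability at least $1-\eta$. Hence $g_i(\mu,\lambda)\ge c$. Take $\lambda_1=\lambda$ in (6). With probability at least $1-\eta$, all slacks at $(y,\lambda)$ are at least $(1-q)c=2\sigma\rho$. Theorem 2 now applies, because $\rho(\cdot)$ is nondecreasing.

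(b) We find a fixed $\lambda_1>0$ with $g_i(\mu,\lambda_1)\ge c/4$ for all $i$. Put $a_i=u_i^\top\mu\ge0$.

If $\theta_i\le0$, recovery at any penalty forces $u_i^\top y'\ge0$, so $a_i\ge c$. If no slope is negative, any large $\lambda_1$ works. Otherwise let $j$ minimize $a_j/|\theta_j|$ over the negative slopes, and set $\sqrt n\lambda_1=a_j/(2|\theta_j|)$. There are three cases.

- If $\theta_i\le0$, then $g_i(\mu,\lambda_1)\ge a_i/2\ge c/2$.
- If $\theta_i\ge|\theta_j|/2$, then $g_i(\mu,\lambda_1)\ge a_j/4\ge c/4$.
- If $\tau=\theta_i/|\theta_j|\in(0,1/2)$, then $g_i+\tau g_j$ does not depend on the penalty. Recovery forces $(u_i+\tau u_j)^\top y'\ge0$. Since $\|u_i+\tau u_j\|\ge1/2$, we get $a_i+\tau a_j\ge c/2$. Hence $g_i(\mu,\lambda_1)=a_i+\tau a_j/2\ge c/4$.

Whenever some $\lambda$ recovers the signs from $y'$, (6) yields a penalty at which all slacks of $y$ are at least $(1-q)c/4=2\sigma\rho$. Apply Theorem 2, using $\ell_\lambda\le L+\log\kappa$. ∎

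#### Proof of Corollary 2

Take $\sqrt n\lambda=\bar\sigma(\tau_0+\rho)/\gamma$. Since $\tau_0\le\sqrt L$, (F3) gives $\ell_\lambda\le L+\log(1/\gamma)$.

Every inactive slope is at least $\gamma$. So the inactive slacks of $\mu$ at $\lambda$ are at least $(\tau_0+\rho)\bar\sigma$. By assumption, its active slacks are at least $(\tau_1+\rho)\bar\sigma$. By (4) and a union bound, all slacks of $y$ are at least $\rho\bar\sigma$ with probability at least $1-2\delta$. Apply Theorem 2. ∎

#### Proof of Lemma 2

Write $v=v_t$, $v'=v_{t'}$, $\nu=n\lambda$, $\nu'=n\lambda'$ and $r'=y-f'$. The Lasso residuals at $(f,\lambda)$, $(f',\lambda')$ and $(y,\lambda')$ are $\nu v$, $\nu'v'$ and $\nu'v'+r'$. Hence $v$, $v'$ and $v'+r'/\nu'$ all belong to $\mathcal P=\{u:\|X^\top u\|_\infty\le1\}$.

If $x=X_Tb$ with $t_jb_j\ge0$ for all $j\in T$, then

$$u^\top x\le\|b\|_1=v^\top x\qquad\text{for all }u\in\mathcal P.\tag{7}$$

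This applies to $x=f$ and to $x=f-\nu v$. Its analogue for $t'$ applies to $f'-\nu'v'$.

Put $\Delta=v'-v$, $A=f'-f$ and $B=-\nu'\Delta^\top f$. We obtain four inequalities.

- Taking $u=v'$ and $x=f$ gives $B\ge0$.
- Taking $u=v'+r'/\nu'$ and $x=f$ gives $r'^\top f\le B$.
- Taking $u=v'$ and $x=f-\nu v$ gives $-\nu'^2\Delta^\top v\le(\nu'/\nu)B\le B/3$.
- Taking $u=v$ in the analogue for $t'$ gives $\Delta^\top f'\ge\nu'\Delta^\top v'$.

The last two imply

$$B=\nu'\Delta^\top A-\nu'\Delta^\top f'\le\nu'\Delta^\top A-\nu'^2\|\Delta\|^2-\nu'^2\Delta^\top v\le\tfrac14\|A\|^2+\tfrac13B .$$

So $B\le\frac38\|A\|^2$. Since $r'^\top f'=0$,

$$\|y-f\|^2=\|r'\|^2+\|A\|^2-2r'^\top f\ge\|r'\|^2+\tfrac14\|A\|^2 .\qquad∎$$

#### Proof of Theorem 3

Assume that $s^*$ is admissible and $\rho^\circ<\infty$, since otherwise $\mathcal O$ is empty. Each slack of $s^*$ at $\mu$ is affine in $\lambda$ and nonnegative at zero. Therefore

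$$\{\lambda>0:\mu\in R_{s^*}(\lambda)\}=(0,\bar\lambda)\quad\text{for some }\bar\lambda\in[0,\infty].$$

If $\bar\lambda<\infty$, one fixed slack $i_1$ satisfies $g_{i_1}(\mu,\lambda)\le0$ for all positive $\lambda\ge\bar\lambda$. Let $\Lambda=\mathcal G\cap(0,\bar\lambda)$.

*Step 1: reduction to a count.* For admissible $t\ne s^*$ of size $k\le n/2$, define the open set

$$U_t=\bigcup_{\lambda\in\Lambda}\big\{y:c_t(y,\lambda)>\|(I-P_T)y\|/\sqrt n\big\}.$$

It lies in $\bigcup_{0<\lambda<\bar\lambda}R_t(\lambda)$. This larger set is open, convex and does not contain $\mu$. So $U_t$ lies in a half-space of the kind required by Lemma 1.

Both $c_t(\cdot,\lambda)$ and $y\mapsto\|r_T\|$ are 1-Lipschitz. If $t$ is accepted at $\lambda\in\Lambda$ and $\|e\|<W^\circ\|r_T\|$, then

$$c_t(y+e,\lambda)>c_t(y,\lambda)-W^\circ\|r_T\|=\frac{(1+W^\circ)\|r_T\|}{\sqrt n}\ge\frac{\|(I-P_T)(y+e)\|}{\sqrt n}.$$

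Thus $\operatorname{dist}(y,U_t^c)\ge W^\circ\|r_T\|$, and Lemma 1 gives

$$P(t\text{ is accepted somewhere in }\Lambda)\le e^{-H_k^\circ}P(y\in U_t).\tag{8}$$

*Step 2: the count.* Let $N_k$ be the number of patterns $t\ne s^*$ of size at most $k$ with $y\in U_t$. We claim that

$$\mathbb EN_k\le111(k+1)L^2\qquad(k\le n/2).\tag{9}$$

Assign to each counted pattern one penalty in $\Lambda$ that witnesses $y\in U_t$. These penalties are distinct, because cells at a common penalty are disjoint. Any interval $[x/3,x]$ contains at most $2L$ grid points.

Discard the penalties that are at least $\bar\lambda/3$. From the rest, greedily select $\lambda_1>\dots>\lambda_J$ with $\lambda_{j+1}\le\lambda_j/3$. Then $N_k\le2L(J+1)$. Let $t_j$ and $T_j$ be the corresponding patterns and supports.

Lemma 2 with $f=\mu$ and $\lambda=3\lambda_1$ gives $\|r_{T_1}\|\le\|\epsilon\|$.

Next take $f=P_{T_j}y$ and $f'=P_{T_{j+1}}y$. By (F2), $f\in R_{t_j}(\lambda_{j+1})$, so $f\notin R_{t_{j+1}}(\lambda_{j+1})$. The point $f'$ lies in the latter cell with margin greater than $\|r_{T_{j+1}}\|/\sqrt n$. Hence $\|f-f'\|\ge\|r_{T_{j+1}}\|/\sqrt n$, and Lemma 2 gives

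$$\|r_{T_j}\|^2\ge\Big(1+\frac1{4n}\Big)\|r_{T_{j+1}}\|^2 .$$

Since $\log\{1+1/(4n)\}\ge1/(5n)$,

$$J\le1+5n\max_{|T|\le k}\log\frac{\|\epsilon\|^2}{\|r_T\|^2}.$$

For each $|T|\le k$, choose $E$ of dimension $n-k-1$ orthogonal to $X_T$ and $\mu$. Then $\|r_T\|^2/\|\epsilon\|^2\ge Y_T:=\|P_E\epsilon\|^2/\|\epsilon\|^2$. The variable $Y_T$ is $\mathrm{Beta}(2a,h)$, with $a=(n-k-1)/4\ge3n/32\ge3/4$ and $h=(k+1)/2$.

The digamma function $\psi$ satisfies $\psi'(x)\le x^{-1}+x^{-2}$, so

$$\log\mathbb EY_T^{-a}=\int_a^{2a}\{\psi(x+h)-\psi(x)\}\,dx\le h(1+1/a)\le3h .$$

There are at most $(p+1)^k$ sets $T$. By Jensen's inequality,

$$\mathbb E\max_{|T|\le k}\log(1/Y_T)\le\frac{k\log(p+1)+3h}{a}\le\frac{11(k+1)L}{n}.$$

Hence $\mathbb EN_k\le2L\{2+55(k+1)L\}$, which gives (9).

The weights $e^{-H_k^\circ}$ decrease in $k$. Summing (8) by parts and using (9), the probability that some $t\ne s^*$ is accepted in $\Lambda$ is at most

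$$111L^2\sum_{k\ge0}e^{-H_k^\circ}=\frac{111\delta}{600}\sum_{k\ge0}\frac1{(k+2)\log^2(k+2)}\le\frac{111\delta}{600}\cdot\frac52\le\frac\delta2 .$$

*Step 3: the true pattern is accepted in $\Lambda$.* Put $K=\sqrt{2\log(8/\delta)}\ge1$. Let $i_0$ be an inactive slack of $s^*$ with the smallest slope. By (4), outside an event of probability $\delta/4$, both $u_{i_0}^\top\epsilon$ and $u_{i_1}^\top\epsilon$ are at most $K\bar\sigma$. An index that does not exist is omitted.

Assume these bounds, $\mathcal E_0$ and $\mathcal O$, and let $\lambda$ be the stable penalty. If $\lambda\ge\bar\lambda$, then $g_{i_1}(y,\lambda)\le K\bar\sigma<\rho^\circ\bar\sigma$, which is impossible. So $\lambda<\bar\lambda$, and rounding down gives $\lambda'\in\Lambda$.

We bound each group of terms in $c_{s^*}(y,\lambda')$.

- By (5), all slacks $g_i(y,\lambda')$ are at least $\{(1-1/L)\rho^\circ-1\}\bar\sigma$. The active slacks of $P_{\mathcal M^*}y$ equal those of $y$.
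- The active slacks at penalty zero are at least $\rho^\circ\bar\sigma$ on $\mathcal O$.
- The inactive slacks of $P_{\mathcal M^*}y$ equal $\sqrt n\lambda'\theta_i$. Since $\sqrt n\lambda\theta_{i_0}=g_{i_0}(y,\lambda)-u_{i_0}^\top\epsilon$, they are at least $(1-1/L)(\rho^\circ-K)\bar\sigma$.

Therefore

$$c_{s^*}(y,\lambda')\ge\{(1-1/L)\rho^\circ-K\}\bar\sigma\ge\{(1+n^{-1/2})\phi(H^\circ_{p^*})+1\}\bar\sigma .$$

As $\|r_{\mathcal M^*}\|\le\sqrt n\bar\sigma$, we get $W^\circ\ge\phi(H^\circ_{p^*})/\sqrt n$. By (F3), $s^*$ is accepted at $\lambda'$.

Every smaller grid point belongs to $\Lambda$, so outside the event of Step 2 the rule returns $s^*$. The excluded events have total probability at most $\delta/2+\delta/4+\delta/16<\delta$. ∎

#### Proof of Theorem 4

We construct unit columns and use the objective $\frac12\|y-Xb\|^2+\nu\|b\|_1$. Multiplying the columns by $\sqrt n$ and setting $\lambda=\nu/\sqrt n$ gives the stated normalization.

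*The design.* Let $e_0,\dots,e_{n-1}$ be the standard basis and $B=m^3$. Define

$$A_1=B^me_1,\qquad A_j=B^{m+1-j}e_j-B^{m+2-j}e_{j-1}\quad(2\le j\le m),$$

$$x_0=e_0,\qquad x_j=\frac{(\|A_j\|^2-1)e_0+2A_j}{\|A_j\|^2+1}\quad(1\le j\le m).$$

These columns have unit length and are linearly independent. Put $\nu_k=B^{m+1-k}/k\in[B/m,B^m]$, so that $|\log\nu_k|\le3m\log m$. For a large constant $a_0$, consider the sets

$$\mathcal B_k=\{y:\ |y_0-a_0|\le m,\ \ \max_{1\le l\le m}|y_l|\le m,\ \ y_k\ge2\}.$$

We show that on $\mathcal B_k$ the Lasso at $\nu=\nu_k$ is positive on $\{0,\dots,k\}$ and zero elsewhere.

*Dual conditions.* Take the residual $u=\nu e_0+u'$, where $u'_0=0$, $u_l'=(l/k)B^{l-k}$ for $1\le l\le k$, and $u_l'=y_l$ for $l>k$. Then $x_0^\top u=\nu$, and for $j\ge1$,

$$x_j^\top u=\nu+\frac{2(A_j^\top u'-\nu)}{\|A_j\|^2+1}.$$

For $j\le k$, direct substitution gives $A_j^\top u'=\nu$, so $x_j^\top u=\nu$.

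For $j>k$, the condition $|x_j^\top u|<\nu$ is equivalent to $-\nu\|A_j\|^2<A_j^\top u'<\nu$. The lower inequality holds because $|A_j^\top u'|\le2m\|A_j\|$ and $\nu\|A_j\|\ge B^2/m>2m$. For the upper inequality,

$$A_{k+1}^\top u'=B^{m-k}(y_{k+1}-B)<0,\qquad A_j^\top u'\le2mB^{m-k}=\frac{2mk}{B}\nu<\nu\quad(j\ge k+2).$$

*Primal conditions.* We have $y-u=(y_0-\nu)e_0+\sum_{j=1}^kc_jA_j$, where

$$c_j=\sum_{l=j}^kB^{l-m-1}(y_l-u_l')\ge B^{k-m-1}\Big(1-\frac{m+1}{B-1}\Big)>0 .$$

In terms of the columns, $y-u=\sum_{j=0}^kb_jx_j$ with

$$b_j=\tfrac12c_j(\|A_j\|^2+1)>0\quad(j\ge1),\qquad b_0=y_0-\nu-\tfrac12\sum_{j=1}^kc_j(\|A_j\|^2-1).$$

On $\mathcal B_k$ the $c_j$ are bounded independently of $a_0$. So $b_0>0$ for all $k$ once $a_0$ is large enough, and the claim follows from (F1).

The same calculation with $\nu=0$ and $u_1'=\dots=u_k'=0$ shows that the least squares coefficients on $\{0,\dots,k\}$ are positive throughout $\mathcal B_k$.

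*The parameters.* Let $a=(1-\xi/2)\sqrt{2\log m}$, and define $\beta^{(k)}$ by $X\beta^{(k)}=a_0e_0+ae_k$. Since $ae_k=aB^{k-m-1}\sum_{j\le k}A_j$, the vector $\beta^{(k)}$ is positive on $\{0,\dots,k\}$ and zero elsewhere when $a_0$ is large.

Under $\beta^{(k)}$, the ball of radius $\rho_m$ around $y$ lies in $\mathcal B_k$ provided that $a+\epsilon_k\ge\rho_m+2$ and $a+\rho_m+\max_{0\le l\le m}|\epsilon_l|\le m$. This event has probability tending to one, uniformly in $k$, which proves (i).

The $m$ supports are distinct, so estimating the support amounts to estimating $k$. Under the uniform prior, the Bayes rule is $\arg\max_{1\le l\le m}y_l$. Its success probability is $P(a+Z_1>\max_{2\le l\le m}Z_l)$ for independent standard normal $Z_l$. The maximum is $(1+o_P(1))\sqrt{2\log m}$, so this probability tends to zero. This proves (ii). ∎
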